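\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linktocpage]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}\newcommand{\bF}{\mathbb F}
\newcommand{\bH}{\mathbb H}\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\fX}{\mathfrak X}\newcommand{\fW}{\mathfrak W}
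\newcommand{\oM}{\overline M}
\newcommand{\Mslc}{\overline M^{\rm slc}}
\newcommand{\Mbur}{\overline M_{\rm Bur}}
\newcommand{\ty}[1]{\mathsf{#1}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Bl}{Bl}\DeclareMathOperator{\dv}{div}

\title[Local structure of compact moduli of Burniat surfaces]
{The local structure of the compact moduli space\\ of Burniat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the closure of the moduli space of Burniat surfaces with $K^2=6$ in the moduli space of stable surfaces is normal, answering a question of Alexeev and Pardini. The corresponding stack is smooth away from one point. We determine exactly where other irreducible components meet it, and show that one of its boundary divisors also consists of limits of smooth surfaces with a different fundamental group.
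\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The stable surfaces of Koll\'ar and Shepherd-Barron \cite{KSB88} form a proper moduli stack $\cM$, whose coarse space $\Mslc$ contains the moduli space of surfaces of general type \cite{Kol23}. This stack is usually singular and reducible. So a list of all the limits of a class of surfaces does not yet describe the closure of the class: the closure may fail to be normal, and other components may pass through it.

One of the few classes for which all the limits are known is that of Burniat surfaces with $K^2=6$. These are $\bZ_2^2$-covers of the sextic del Pezzo surface branched in twelve curves. They form a $4$-dimensional connected component of the classical moduli space, and their Kuranishi spaces are smooth \cite{MLP01,BC11}. Let $\Mbur\subset\Mslc$ and $\cB\subset\cM$ be the reduced closures of this component.

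Alexeev and Pardini \cite[Thm.~2]{AP26} proved that the \emph{normalization} of $\Mbur$ is $\oM(\frac12)/\Gamma$, where $\oM(\frac12)$ is an explicit blowup of a toric fourfold and $\Gamma$ has order $48$, and that the normalization map is bijective. They left open whether $\Mbur$ is normal \cite[Rem.~1.1]{AP26}. They found eight boundary divisors $\ty A,\dots,\ty H$, and observed that surfaces of types $\ty C,\ty D,\ty E$ have deformations leaving $\Mbur$. The later descriptions by Alexeev and Hu \cite{AHu23} in degrees $3,4,5$ are also up to normalization. Jiang and Tseng \cite{JT26} study the Campedelli component through a stack of lci covers, and announce a computation for Burniat surfaces.

In this paper we determine the local structure of $\cB$ at every point, and find all the points at which it differs from $\cM$. We prove three theorems.

\begin{thmintro}\label{thm:normal}
The variety $\Mbur$ is normal, so $\oM(\frac12)/\Gamma\to\Mslc$ is a closed embedding. The stack $\cB$ is also normal. It is smooth except at one point, where it is \'etale locally the cone over the Segre threefold $\bP^1\times\bP^2\subset\bP^5$.
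\end{thmintro}

The second theorem involves two irreducible loci of codimension $2$ in $\Mbur$. One is $\ty{AB}=\ty A\cap\ty B$. The other, $\ty{BB}$, is the closure of the locus where the two moving branch curves in one of the three conic pencils have become the two reducible members of this pencil.

\begin{thmintro}\label{thm:components}
For a surface $X$ in $\Mbur$ the following are equivalent:
\begin{enumerate}
\item $X$ does not lie in $\ty C\cup\ty D\cup\ty E\cup\ty F\cup\ty{AB}\cup\ty{BB}$;
\item the tangent space to $\cM$ at $X$ has dimension $4$;
\item $\cM$ is smooth at $X$;
\item $X$ lies on no other irreducible component of $\Mslc$.
\end{enumerate}
\end{thmintro}

The deformations used to prove Theorem~\ref{thm:components} are not smoothings. One might still hope that $\Mbur$ is a connected component of the locus of smoothable surfaces. This is false. Recall that a smooth Burniat surface has $H_1=\bZ_2^6$.

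\begin{thmintro}\label{thm:smoothing}
Every surface in the divisor $\ty E$ is also a stable limit of smooth surfaces with $p_g=0$, $K^2=6$ and $H_1=\bZ_2^2\times\bZ_4^2$.
\end{thmintro}

The smooth surfaces in Theorem~\ref{thm:smoothing} are due to Bauer, Catanese and Frapporti \cite{BCF15}; what is new is the common degeneration. Closures of two classical components meeting in a divisor were found earlier by Rana and Rollenske \cite{RR22}, for Horikawa surfaces.

\begin{remark}
We do not classify the other components that meet $\Mbur$, and we do not know whether surfaces outside $\ty E$ can have smoothings that are not Burniat surfaces.
\end{remark}

To prove Theorem~\ref{thm:normal}, we embed an explicit germ into the deformation space of $X$ and show that every automorphism of $X$ preserves it. The second step matters because a reducible $X$ often has more automorphisms over its bicanonical image than the covering group. The analogous step fails for Campedelli surfaces (Remark~\ref{rem:camp}). The ground field is $\bC$ throughout. Section numbers of \cite{AP26} refer to its latest arXiv version.

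\section{Preliminaries}

\subsection{Deformations of stable surfaces}\label{sec:def}

Let $\Def(X)$ be the base of the universal $\bQ$-Gorenstein deformation of a stable surface $X$, viewed as a henselian or analytic germ. The group scheme $\Aut X$ is finite and reduced, and the germ of $\cM$ at $X$ is $[\Def(X)/\Aut X]$. The tangent space to $\Def(X)$ is $T^1(X)=\bH^1(\bT_\fX)$, where $\fX$ is the index one covering stack of $X$ and $\bT$ is the tangent complex \cite[\S3]{Hac04}, \cite{AH11}. We use two further facts from \cite{Kol23}.
\begin{enumerate}
\item[(a)] (Separatedness.) An isomorphism between two families of stable pairs over a dense open subset of a normal base extends over the whole base.
\item[(b)] \cite[Cor.~4.55]{Kol23} For smooth $S$, a morphism $f\colon(\cX,\Delta)\to S$ is locally stable iff $(\cX,\Delta+f^*H)$ is slc for every simple normal crossing divisor $H\subset S$.
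\end{enumerate}

\subsection{Bidouble covers}

Let $G=\bZ_2^2$. Its nonzero elements $c_1,c_2,c_3$ are called \emph{colors}. Let $\pi\colon X\to Y$ be a $G$-cover of deminormal varieties \cite{AP12}. Over the smooth locus of $Y$ it has branch divisors $D_i=\{d_i=0\}$ of colors $c_i$, and
\[
\pi_*\cO_X=\cO\oplus L_1^{-1}\oplus L_2^{-1}\oplus L_3^{-1},\qquad 2L_i\sim D_{i+1}+D_{i+2}.
\]
There $X$ is locally the quotient of $\{u_i^2=d_i,\ i=1,2,3\}$ by $u\mapsto-u$. Put $D=D_1+D_2+D_3$. The Hurwitz formula says that $2K_X=\pi^*(2K_Y+D)$, and that $X$ is slc iff $(Y,\frac12D)$ is slc \cite[Lem.~2.3, Prop.~2.5]{AP12}.

\begin{lemma}\label{lem:colors}
Let $\varphi\colon X\to X'$ be an isomorphism of $G$-covers, not assumed equivariant, lying over an isomorphism $\alpha\colon Y\to Y'$. For each irreducible component $V$ of $Y$ there is $\sigma_V\in\Aut G$ such that $\varphi g=\sigma_V(g)\varphi$ over $V$. In particular, $\alpha$ takes the branch divisor of color $c$ on $V$ to that of color $\sigma_V(c)$. If $\pi$ is generically \'etale over a curve in $V\cap V'$, then $\sigma_V=\sigma_{V'}$.
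\end{lemma}

\begin{proof}
A set with four elements has exactly one simply transitive group of permutations isomorphic to $\bZ_2^2$. Applying this to the fibers over the \'etale locus gives a locally constant function with values in $\Aut G$.
\end{proof}

\section{Stable Burniat pairs}

\subsection{Set-up and notation}

Let $\Sigma$ be the sextic del Pezzo surface. Its $(-1)$-curves $e_i$, $i\in\bZ/6$, form a hexagon, and we call them the \emph{sides}. The classes $f_i=e_i+e_{i+1}\sim f_{i+3}$ give three conic pencils. A Burniat pair consists of $\Sigma$, its sides, and six \emph{interior curves} $C_i\in|f_i|$. The branch divisor of color $c_i=c_{i+3}$ is
\[
D_i=e_i+e_{i+3}+C_i+C_{i+3}.
\]
In the notation of \cite{AP26}, $(e_1,\dots,e_6)=(R_0,G_3,B_0,R_3,G_0,B_3)$, and the curves $C_1,\dots,C_6$ have equations
\[
x+r_1,\quad y+g_2,\quad z+b_1,\quad x+r_2,\quad y+g_1,\quad z+b_2
\]
on the torus $xyz=1$. The relabeling group $\Gamma$ is generated by the rotation $i\mapsto i+1$ and the transpositions $C_i\leftrightarrow C_{i+3}$. We write $\oM=\oM(\frac12)$.

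\begin{theorem}[{\cite[Thm.~2, \S\S4.10--4.12]{AP26}}]\label{thm:AP}\leavevmode
\begin{enumerate}
\item The variety $\oM$ is obtained from a projective toric fourfold $\oM^{\rm tor}$ by blowing up the origin of the torus, and then the six curves along which five interior curves are concurrent. It is smooth outside one $\Gamma$-orbit of points. It carries a family $(\cY,\frac12\cD)$ of stable pairs with twelve labeled curves, whose fibers $Y_m$ are pairwise non-isomorphic as labeled pairs.
\item There is a morphism $\oM\to\Mslc$, $m\mapsto X_m$, which identifies $\oM/\Gamma$ with the normalization of $\Mbur$. Here $X_m$ is a $G$-cover of $Y_m$ with branch divisors $D_i$.
\item The divisors $K_{Y_m}$ and $D$ are Cartier, $|2K_{Y_m}+D|$ embeds $Y_m$ in $\bP^6$, and $X_m\to Y_m\subset\bP^6$ is the bicanonical map.
\end{enumerate}
\end{theorem}

The toric boundary divisors have types $\ty A,\ty B,\ty C,\ty D$. The exceptional divisors of the two blowups have types $\ty E$ and $\ty F$. We call $m$ \emph{toric} if it lies on no exceptional divisor.

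\subsection{Toric degenerations}\label{sec:toric}

We need equations for the family. Let $\cT\subset\bA^6$ be the cone over the Segre threefold, given by
\[
\operatorname{rank}\begin{pmatrix}t_1&t_3&t_5\\ t_4&t_6&t_2\end{pmatrix}\le1 .
\]
Over $\cT$ consider the following family in $\bP^6$ (cf.\ \cite{AC10}), with coordinates $x_*$ and $x_i$, $i\in\bZ/6$:
\begin{equation}\label{eq:Y}
x_{i-1}x_{i+1}=t_ix_*x_i,\qquad x_ix_{i+3}=t_{i+1}t_{i+2}x_*^2 .
\end{equation}
The monomials $x_*^ax_i^bx_{i+1}^c$ span its coordinate ring and are independent on the general fiber $\Sigma$, so the family is flat. Let $p_i$ be the $i$-th coordinate point and $e_i$ the line $p_{i-1}p_i$. Put $z_i=x_i/x_*$. On $\Sigma$ we have $\dv z_i=f_{i+3}-f_i$.

The set $J=\{j\mid t_j=0\}$ is a union of rows and columns of the matrix. Cut a hexagon along the \emph{spokes} joining its center to the vertices $j\in J$. The fiber is the union of the toric surfaces of the pieces. Each spoke is a double line, except that for $|J|=2$ the two spokes form a single conic.

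We define charts of two kinds. In each of them $I\subset\bZ/6$ is a subset with no two adjacent elements, and we set $t_i=1$ for $i\in I$.
\begin{enumerate}
\item[(I)] The set $I$ is arbitrary, and $C_i$ is the closure of $\{1+a_iz_i=0\}$. Here $a_i$ is a new coordinate if $i\in I$, and $a_i=1$ otherwise.
\item[(II)] $I=\{2,4,6\}$, so that $t_1=t_3=t_5$. For odd $j$ there is a new coordinate $a_j$, and $C_j$, $C_{j+3}$ are the closures of $\{1+a_jz_j=0\}$, $\{1+z_j=0\}$.
\end{enumerate}
To compare with \cite[\S4.3]{AP26}, put
\begin{align*}
(a_1z_1,\dots,a_6z_6)&=(r_1/x,\ y/g_2,\ b_1/z,\ x/r_2,\ g_1/y,\ z/b_2)&&\text{in (I)},\\
(z_1,z_3,z_5;a_1,a_3,a_5)&=(r_2/x,\ b_2/z,\ g_2/y;\ r_1/r_2,\ b_1/b_2,\ g_1/g_2)&&\text{in (II)}.
\end{align*}
Then the charts (I) with $I=\emptyset$, $\{3\}$, $\{1,3\}$, $\{3,6\}$, $\{1,3,5\}$ and the chart (II) are the affine toric varieties of the cones $\rm C^2D^3$, $\rm BCD^2$, $\rm B^2CD$, $\rm B^2D^2$, $\rm B^3C$ and $\rm AB^3$ of \cite[\S4.5]{AP26}. So their $\Gamma$-translates cover $\oM^{\rm tor}$.

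A vanishing row gives a divisor of type $\ty C$ in (I) and of type $\ty A$ in (II). A vanishing column gives type $\ty D$. The divisors $a_i=0$ have type $\ty B$, and on them $C_i=e_i+e_{i+1}$. We use chart (II) only at points of $\ty A$.

The sides are cut out by $x_*$, and $D$ by $x_*^3$ times the six interior equations. Where $x_j=1$, the family is the hypersurface $x_{j-1}x_{j+1}=t_jx_*$. Near $p_j$ the equation of $D$ is
\begin{equation}\label{eq:vertex}
(x_*+a_{j-1}x_{j-1})(x_*+a_j)(x_*+a_{j+1}x_{j+1})\quad\text{in (I)},
\end{equation}
and it is $x_*(x_*+a_j)(x_*+1)$ in (II) for odd $j$. An interior curve defined by $z_j$ has a component on a piece $V$ iff $p_j\in V$. It is then linearly equivalent on $V$ to the part of $e_j+e_{j+1}$ lying in $V$. This gives the following classes on the components of a reducible fiber.
\begin{equation}\label{eq:table}
\begin{array}{cllccc}
\text{chart}&V&\text{sides}&D_i&D_{i+1}&D_{i+2}\\ \hline
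\rm I&\bP^2&e_i&2e_i&0&e_i\\
\rm I&\bP^1\times\bP^1&e_i,e_{i+1}&2e_i+e_{i+1}&2e_{i+1}&e_i\\
\rm I&\bF_1&e_i,e_{i+1},e_{i+2}&2e_i+e_{i+1}&e_i+2e_{i+1}&3e_i\\
\rm II&\bP^1\times\bP^1&e_i,e_{i+1}&e_i&3e_{i+1}&2e_i
\end{array}
\end{equation}

No curve occurs in $D$ more than twice. On each component, at most two curves of $D$ pass through a point of the double locus. They are transversal to it and miss the point where the double lines meet. At most four curves pass through any other point outside the open torus of $\Sigma$. So the fibers are stable for the weights $\frac12$ on the sides and $\frac13$ on the interior curves. The toric family of \cite[\S4.10]{AP26} is stable for the same weights, so by separatedness it coincides with ours.

\subsection{Nontoric degenerations}\label{sec:nontoric}

We recall these from \cite[\S\S4.9--4.10]{AP26}. Below, $Q=\bP^1\times\bP^1$, and $P$ is a plane attached along a line $\ell$.

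\emph{Type $\ty E$.} Here $Y=Q\cup P$, with components of degrees $2,4$ in $\bP^6$. The sides are rulings of $Q$, and $\ell$ is the diagonal. The side $e_i$ meets $e_{i\pm1}$ away from $\ell$ and meets $e_{i+3}$ on $\ell$. The interior curves are lines in $P$, and those of color $c_{i+1}$ pass through $e_i\cap e_{i+3}$.

\emph{Type $\ty F$.} Here $Y=\Bl_p\Sigma\cup P$, with degrees $5,1$. Five interior curves pass through $p$ and continue as lines in $P$. The three colors meet $\ell$ at three distinct points.

\emph{Type $\ty{EF}$.} Here $Y=Q\cup\bF_1\cup P$, with degrees $2,3,1$. It arises from type $\ty E$ by the same modification at a point where five lines meet.

In each case the lines in $P$ are not all concurrent. The translations and homotheties of $P\setminus\ell$ act freely on such configurations. The quotient, $\bP^3$ or $\bP^2$, is the fiber of the corresponding blowup of the base. At a general point of a double curve, $\cY$ has equation $uv=t$, where $t$ is an equation of $\ty E$ or $\ty F$.

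\subsection{Isomorphisms}

\begin{notation}
Fix $m\in\oM$. At a general point of a double curve $\delta$ of $Y_m$, write the family as $uv=t_\delta$. For the spoke $j$ we may take $t_\delta=t_j$.

If $C_i=C_{i+3}$ on $Y_m$, then these curves coincide along a smooth divisor $\rho_i=0$, for example the closure of $r_1=r_2$. Near a general point of $C_i$ (on $P$ in the nontoric cases), $\cD_i$ has equation $y^2=\rho_i^2$ for a suitable local coordinate $y$.

Let $Z\subset\oM$ be the germ at $m$ defined by all the $t_\delta$ and $\rho_i$.
\end{notation}

\begin{lemma}\label{lem:labeled}\leavevmode
\begin{enumerate}
\item The labeled pair $Y_m$ has no nontrivial automorphisms.
\item Let $v$ be a tangent vector to $Z$. If the first order deformation $\cY_v$ has a trivialization in which $D_1,D_2,D_3$ are constant on the smooth locus, then $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that in (2) all twelve curves are constant. This can be checked at generic points, and it is clear for a component that occurs only once in its color. If $a_i(m)=0$, this applies to both $C_i$ and $e_{i+1}$ at the generic point of $e_{i+1}$, so $da_i(v)=0$. Together with the definition of $Z$, this shows that two curves of the same color which share a component at $m$ still share it over $v$. Twice this component is constant, hence so is the component.

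Now let $\psi$ be an automorphism as in (1) or a trivialization as in (2). Suppose that $m$ is toric. Then $\psi$ preserves every toric boundary curve of every component, so on each component it multiplies $z_j$ by a constant. For $j\notin I$ this constant is $1$, because $1+z_j=0$ is a labeled curve. For $i\in I$ we have $z_i=z_{i-1}z_{i+1}$. So $\psi$ is induced by the identity of $\bP^6$, and the $t_j$ and $a_j$ are constant.

Suppose that $m$ is not toric. The components $Q$, $\Bl_p\Sigma$ and $\bF_1$ have no automorphisms or vector fields preserving their labeled and double curves; on $\bF_1$ these curves are three fibers and three sections. So $\psi$ is the identity on them. In type $\ty F$ it follows that the sixth interior curve does not move. Thus in every case $v$ is tangent to the space $\bP^3$ or $\bP^2$ of configurations in $P$. On $P$, the map $\psi$ fixes three points of $\ell$, so it belongs to the group of translations and homotheties. This group acts freely, so $\psi$ is the identity and $v=0$.
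\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\varphi\colon X_m\to X_{m'}$ be any isomorphism. After relabeling $m'$ by an element of $\Gamma$, we have $m'=m$, and $\varphi$ commutes with $G$ and induces the identity on $Y_m$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:AP}(3), $\varphi$ induces a linear isomorphism $\alpha\colon Y_m\to Y_{m'}$, and Lemma~\ref{lem:colors} applies. The degrees of the components distinguish $\ty E$, $\ty F$, $\ty{EF}$ from each other and from the toric types. Table \eqref{eq:table} distinguishes chart (II) from chart (I). We claim that $\alpha$ acts on the labels of the sides by a rotation, and that all $\sigma_V=1$ once this rotation is undone.

\emph{The case $Y_m=\Sigma$.} The sides are the $(-1)$-curves. The degrees of $D_i$ on $e_i,e_{i+1},e_{i+2}$ are $-1,1,3$. These numbers determine the orientation of the hexagon and distinguish the three colors.

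\emph{Reducible fibers in chart (I).} Let $j\in J$. By \eqref{eq:vertex}, the curves through $p_j$ are $e_j,C_{j-1}$ on one component and $e_{j+1},C_{j+1}$ on the next. The first two have different colors and the last two have the same color. Different colors meet at no other point of the double locus. So $\alpha$ preserves the set of these vertices and the order of the two components at each of them.

The vertices determine the sides. On a plane, the side is the line joining the two vertices. On a quadric, the sides are the rulings through the vertices that are not double curves. On $\bF_1$, they are the fibers through the vertices and the negative section. Hence $\alpha$ is a rotation. The three classes in each row of \eqref{eq:table} are distinct, which gives the claim about $\sigma_V$.

\emph{Chart (II).} On the quadric with sides $e_i,e_{i+1}$, the side $e_i$ is the only branch divisor of degree $1$. The side $e_{i+1}$ is the only ruling that meets $e_{i+2}$ and is not a double curve. We conclude as before.

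\emph{Nontoric types.} In type $\ty F$, apply the first case to the map induced on $\Sigma$. In types $\ty E$ and $\ty{EF}$, $\alpha$ acts on the sides by a dihedral permutation. A general ruling of $Q$ meets one side of each color, so the cover is generically \'etale over the diagonal. Hence $\sigma_Q=\sigma_V$ for the adjacent component $V$. Sides of color $c_i$ meet interior curves of color $c_{i+1}$, so $\sigma_Q$ commutes with a $3$-cycle. Therefore the dihedral permutation is a rotation. Finally, in types $\ty F$ and $\ty{EF}$ the colors are unchanged across $\ell$, which determines $\sigma_P$.

This proves the claim. After a rotation, $\varphi$ commutes with $G$, and $\alpha$ preserves each $e_i$ and each sum $C_i+C_{i+3}$. The sum determines the unordered pair. Indeed, in the toric case the two curves are connected and are equal or disjoint, and in the other cases this is clear from Section~\ref{sec:nontoric}. After some transpositions, $\alpha$ is therefore an isomorphism of labeled pairs. We finish by Theorem~\ref{thm:AP}(1) and Lemma~\ref{lem:labeled}(1).
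\end{proof}

\section{Normality}

\subsection{The local family of covers}

We define a finite cover $S=S_m$ of the germ $(\oM,m)$. If $m$ is a smooth point, extract square roots of the equations of the divisors of types $\ty A,\ty C,\ty D,\ty F$ through $m$. Then $S$ is smooth. Each of these equations is a $t_\delta$ up to a unit, because the row and column of a nonzero matrix entry give coordinates on $\cT$. If $m$ is singular, then $(\oM,m)=(\cT,0)$, and we take $S=(\cT,0)$ with the map $t_j=s_j^2$. In both cases the smooth locus of $S$ is simply connected.

On $S$ we put $s_\delta=\sqrt{t_\delta}$, except that $s_\delta=t_\delta$ if $t_\delta$ is the equation of $\ty E$. The Galois group of $S$ over $(\oM,m)$ is $\Lambda=\bZ_2^r$, where
\begin{equation}\label{eq:r}
r=\begin{cases}|J|-2&\text{if $m$ is toric and }|J|\ge3,\\ 1&\text{if $m$ is toric and $|J|=2$, or if }m\in\ty F,\\ 0&\text{otherwise.}\end{cases}
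\end{equation}
The next lemma sharpens a construction of \cite[\S4.12]{AP26}, where a larger base change is allowed.

\begin{lemma}\label{lem:family}
Up to isomorphism there is a unique normal $G$-cover $\cX\to\cY_S$ with branch divisors $\cD_i$. It is a family of stable surfaces over $S$ with central fiber $X_m$. At a general point over a double curve $\delta$ it has equation $uv=s_\delta$. The stabilizer of this point is trivial for the curve of $\ty E$ and has order $2$ for the curve of $\ty F$. For the spoke $j$ it is generated by $c_{j+1}$ in chart {\rm(I)} and by $c_{j-1}$ in chart {\rm(II)}.
\end{lemma}

\begin{proof}
Choose a chart containing the image of $m$ in $\oM^{\rm tor}$. Let $q_i$ be the product of the equations of $C_i$ and $C_{i+3}$ given there. Set
\[
\phi_i=q_{i+1}q_{i+2}z_{i-1}\ \text{ in (I)},\qquad \phi_i=q_{i+1}q_{i+2}z_{i+1}\ \text{ in (II)}.
\]
All $t_j$ are squares on $S$. So by \eqref{eq:Y}, $\phi_i\phi_{i+3}$ and $\phi_1\phi_2\phi_3$ are squares. Let $\cX$ be the normalization of $\cY_S$ in the field generated by the $\sqrt{\phi_i}$, with $c_i$ fixing $\sqrt{\phi_i}$.

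On the general fiber $\dv\phi_i\equiv D_{i+1}+D_{i+2}\pmod 2$. The order of $\phi_i$ along any vertical divisor is even. Over $\ty A,\ty C,\ty D,\ty F$ this is due to the base change, over $\ty E$ the order is $0$ or $4$, and elsewhere it is $0$. So $\cX$ has the required branch divisors. Since $\operatorname{Pic}\Sigma$ is torsion free, two such covers differ by a $G$-cover of $S$ unramified in codimension $1$. Such a cover is trivial, which proves uniqueness.

At a general point of the spoke $j$, the functions $q_i$ and $z_j$ are units and $z_{j-1}z_{j+1}=s_j^2z_j$. So $\cX$ is locally obtained by adjoining $\sqrt{z_{j+1}}$, and the only $\phi_i$ that is locally a square is the one containing $z_j$. This gives the equation and the stabilizer. At a nontoric double curve $u=v=0$, the equation of each interior curve through the blown up point acquires a factor $u$. There are six such curves for $\ty E$ and five for $\ty F$, and the assertion follows in the same way.

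Over the smooth locus of $S$, the family is stable by the Hurwitz formula and Section~\ref{sec:def}(b). For $S=(\cT,0)$ we argue as in the purity lemma of \cite{AV02}. The classifying map of $S\setminus0$ to $\Mslc$ extends to $S$ by Theorem~\ref{thm:AP}(2). It lifts to $\Def(X_m)$ over the simply connected $S\setminus0$, and the lift extends to $S$ by normality. The resulting stable family and $\cX$ are both normal. Outside codimension $2$ they agree, together with their relatively ample sheaves $\cO(2K)$ and $\pi^*\cO(1)$. So they are isomorphic.
\end{proof}

Let $\Gamma_0\subset\Gamma$ be generated by the transpositions $C_i\leftrightarrow C_{i+3}$ for which these curves coincide on $Y_m$. This group is trivial if $m$ is singular. Its generators act on $(\oM,m)$ as commuting reflections in the divisors $\rho_i=0$. They act trivially on $Y_m$ by Lemma~\ref{lem:labeled}(1), so they preserve the ideals $(t_\delta)$. We may therefore take the $t_\delta$ invariant, and lift $\Gamma_0$ to $S$ so that it changes the signs of coordinates $\rho_i$ and fixes the remaining coordinates. Then $\overline S=S/\Gamma_0$ is smooth if $m$ is smooth, and it is $(\cT,0)$ otherwise.

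\subsection{Proof of Theorem~\ref{thm:normal}}

Put $X=X_m$, and let $\kappa\colon S\to\Def(X)$ classify $\cX$.

\smallskip
\emph{Step 1: $\kappa$ factors through $\overline S$.} A transposition $\gamma\in\Gamma_0$ acts on $\cY_S$ preserving each $\cD_i$. By the uniqueness in Lemma~\ref{lem:family}, it lifts to an automorphism of $\cX$ commuting with $G$. Over the mirror $\rho_i=0$ it acts trivially on $\cY_S$, and the general fiber there is $\Sigma$, which is irreducible. So over the mirror the lift acts as a single element of $G$, and we can change the lift so that this element is trivial. Then the lift is the identity on $X$, hence $\kappa\gamma=\kappa$.

\smallskip
\emph{Step 2: $\overline S\to\Def(X)$ is a closed embedding.} We must show that the scheme-theoretic fiber over the origin is a reduced point. Over this fiber the family is trivial, so the smoothing parameters of the double curves of $X$ vanish on it. By Lemma~\ref{lem:family} these parameters include the $s_\delta$. They also include the $\rho_i^2$, since over $C_i=C_{i+3}$ the family is $u^2=y^2-\rho_i^2$. Thus the fiber lies in $\{s_\delta=\rho_i^2=0\}\subset\overline S$. The germ $\{s_\delta=\rho_i=0\}\subset S$ maps isomorphically both to this subscheme and to $Z$.

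So let $v$ be a tangent vector to $Z$ for which $\cX_v$ is trivial. The trivialization is unique, hence $G$-equivariant. It induces a trivialization of $\cY_v=\cX_v/G$. On the smooth locus the $D_i$ are the zero schemes of the multiplication maps between the eigensheaves, so they are constant. Then $v=0$ by Lemma~\ref{lem:labeled}(2).

Denote the image by $B_m\subset\Def(X_m)$.

\smallskip
\emph{Step 3: every isomorphism $X_{m'}\to X_m$ takes $B_{m'}$ to $B_m$.} By the uniqueness in Lemma~\ref{lem:family}, the construction is compatible with relabeling. By Proposition~\ref{prop:rigid}, it is then enough to show that $B_m$ is preserved by the group $H$ of automorphisms of $X$ over $Y_m$ that commute with $G$.

Over each component $V$, an element of $H$ acts as some $g_V\in G$. If $V$ and $V'$ meet along $\delta$, then $g_V-g_{V'}$ lies in the stabilizer described in Lemma~\ref{lem:family}. If $|J|\ge3$, the components form a cycle, the $|J|$ differences add up to zero, and the stabilizers generate $G$. This leaves at most $2^{|J|-2}$ choices for the differences. In the remaining cases at most one double curve has a nontrivial stabilizer. Comparing with \eqref{eq:r}, we get $|H|\le4|\Lambda|$ in all cases.

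On the other hand, each $\lambda\in\Lambda$ has four lifts to $\cX$ commuting with $G$. They restrict to four distinct elements $h\in H$ with $h\kappa=\kappa\lambda$. Since $\Lambda$ acts faithfully on $\overline S\simeq B_m$, different $\lambda$ give different elements. So $4|\Lambda|$ elements of $H$ preserve $B_m$, and these are all of $H$.

\smallskip
\emph{Step 4: conclusion.} The germ $B_m$ is irreducible of dimension $4$, so it is a component of the preimage of $\cB$ in $\Def(X)$. Let $B'$ be any component of this preimage. Choose an arc in $B'$ through the origin whose generic point is a smooth Burniat surface and lies in no other component. After a finite base change the arc lifts to some $S_{m'}$, and by separatedness its family is pulled back from $S_{m'}$. By Step 3 the arc lies in $B_m$. Hence $B'=B_m$.

So the germ of $\cB$ at $X$ is $[B_m/\Aut X]$ with $B_m\simeq\overline S$. The singular points of $\oM$ form one orbit, and the assertions about $\cB$ follow. Taking invariants is exact, so the germ of $\Mbur$ is $B_m/\Aut X$, which is normal. Theorem~\ref{thm:AP}(2) now gives $\Mbur\simeq\oM/\Gamma$.\qed

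\begin{remark}\label{rem:camp}
For Campedelli surfaces the reduced stack is not normal. Let $X$ be the $\bZ_2^3$-cover of $\bP^2$ with four components \cite[\S3.4]{AP26}. Each normalized component is a double plane whose involution fixes the conductor pointwise. So the involution of one component extends by the identity to an automorphism $h$ of $X$. Its commutator with an element of $\bZ_2^3$ moving that component is nontrivial on exactly two components, so $h$ does not normalize $\bZ_2^3$. A general Campedelli surface has automorphism group $\bZ_2^3$ \cite[\S3.1]{AP26}. Hence $h$ moves the branch of equivariant smoothings to a different branch.
\end{remark}

\section{Other irreducible components}

\subsection{Tangent spaces}

For smooth Burniat surfaces the following lemma is in \cite{MLP01}.

\begin{lemma}\label{lem:T1Sigma}
If $Y_m=\Sigma$ and $X=X_m\notin\ty{BB}$, then $\dim T^1(X)=4$.
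\end{lemma}

\begin{proof}
The involution $u\mapsto-u$ of $\{u_i^2=d_i\}$ has isolated fixed points, and at them it acts by $-1$ on the dualizing sheaf. So the quotient stack is $\fX$. Its tangent complex is quasi-isomorphic to
\[
\pi^*T_\Sigma\to\bigoplus_i\cO_{\{u_i=0\}}\otimes\pi^*\cO(D_i),\qquad\theta\mapsto(\theta d_i)_i .
\]
The pushforward to $\Sigma$ is the direct sum of the complexes
\[
\Big[T_\Sigma\to\bigoplus_i\cO_{D_i}(D_i)\Big]\quad\text{and}\quad
\big[T_\Sigma\to\cO_{D_i}(D_i)\big]\otimes L_i^{-1},\quad i=1,2,3.
\]
We have $h^0(T_\Sigma)=2$, $h^1(T_\Sigma)=0$ and $h^0(\cO_{D_i}(D_i))=2$, and $X$ has no vector fields. So the first complex contributes $4$ to $\dim T^1(X)$. By symmetry it remains to treat $i=1$.

Here $L=L_1=2f_2+f_3$, all the cohomology of $L^{-1}$ vanishes, and $D_1-L\sim3f_1-3f_2$ has no sections. Let $y_j$ be the Cox coordinate of $e_j$. By the Euler sequence $0\to\cO^4\to\bigoplus\cO(e_j)\to T_\Sigma\to0$, the contribution is the kernel of
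\begin{equation}\label{eq:mult}
(\partial d_1/\partial y_j)_j\colon\ \bigoplus_jH^1(e_j-L)\to H^1(3f_1-3f_2).
\end{equation}
The summands have dimensions $L\cdot e_j=2,1,0,2,1,0$. Put
\begin{gather*}
u=y_1y_2,\quad v=y_4y_5,\quad d_1=y_1y_4\,q,\quad q=au^2+buv+cv^2,\\
\omega_1=(y_2y_3)^{-1}(y_5y_6)^{-2},\qquad\omega_2=(y_2y_3)^{-2}(y_5y_6)^{-1}.
\end{gather*}
The group $H^1$ of a line bundle is graded by Laurent monomials in the $y_j$. The piece of a monomial is the reduced $H^0$ of the union of the sides where it has a pole, and multiplication corresponds to restriction \cite[\S9.1]{CLS11}. The summands $j=1,2,4,5$ have bases
\[
\{y_5\omega_1,y_5\omega_2\},\quad\{y_2y_5\omega_1/y_1\},\quad
\{y_2\omega_1,y_2\omega_2\},\quad\{y_2y_5\omega_2/y_4\},
\]
and the monomials $u^kv^{3-k}\omega_l$, $0\le k\le3$, are independent in the target. For each of these monomials the polar set has two connected components, one containing $e_3$ and the other $e_6$. So \eqref{eq:mult} is computed by multiplying monomials.

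The three basis elements containing $\omega_1$ go to $\omega_1$ times $v(q+uq_u)$, $uvq_u$ and $u(q+vq_v)$. In the basis $u^3,u^2v,uv^2,v^3$ these are the rows of
\[
\begin{pmatrix}0&3a&2b&c\\0&2a&b&0\\a&2b&3c&0\end{pmatrix}.
\]
Up to nonzero constants, the maximal minors include $a^2b$, $a^2c$ and $c(b^2-3ac)$. So the rank is $3$ unless $q$ is a monomial. The same holds for $\omega_2$, with $u$ and $v$ exchanged. The cases $q=u^2,v^2$ are not log canonical, and $q=uv$ defines $\ty{BB}$.
\end{proof}

In chart (II) we use Inoue's description of Burniat surfaces \cite{Ino94}. For $j=1,3,5$ let $E_j$ be the curve of arithmetic genus $1$
\[
w_j^2=(1+a_j\xi_j^2)(1+\xi_j^2),\qquad\xi_j^2=z_j,
\]
and let $\widehat\cX\subset E_1\times E_3\times E_5$ be the family of hypersurfaces $\xi_1\xi_3\xi_5=s$, where $s^2=t_1$. Let $n_j$ change the signs of $\xi_j,w_j,\xi_{j+2}$, and put $N=\langle n_1,n_3,n_5\rangle\simeq\bZ_2^3$. The total space $\widehat\cX$ is normal. The field of $N$-invariants is generated over that of $\cY_S$ by the functions $w_jw_{j-2}\xi_j=\sqrt{\phi_{j-1}}$. Hence
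\begin{equation}\label{eq:inoue}
\cX=\widehat\cX/N .
\end{equation}

\begin{lemma}\label{lem:T1A}
If $X\in\ty A\setminus\ty B$, then $\dim T^1(X)=4$.
\end{lemma}

\begin{proof}
Here $s=0$ and all $a_j\ne0$. Each $E_j$ is smooth or a cycle of two rational curves. The involution $(\xi_j,w_j)\mapsto(-\xi_j,-w_j)$ has no fixed points, and the fixed points of $n_1n_3n_5$ are not on the central fiber $\widehat X$. So $N$ acts freely on $\widehat X$, and $T^1(X)=T^1(\widehat X)^N$. With $A=E_1\times E_3\times E_5$, there is an exact sequence
\[
H^0(\cO_{\widehat X}(\widehat X))^N\to T^1(X)\to\bH^1(\bT_A|_{\widehat X})^N .
\]
The element $n_{j-2}$ acts by $-1$ on $H^1(\cO_{E_j})$ and $H^0(T_{E_j})$, and trivially on $H^1(\cO_{E_k})$ for $k\ne j$. In particular $H^1(\cO_A)^N=0$. The space $H^0(\cO_A(\widehat X))^N$ is spanned by $1$ and $(\xi_1\xi_3\xi_5)^{-1}$. So the first term has dimension $1$.

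No nonzero function or vector field on $E_j$ vanishes at both points $\xi_j=0$. By the K\"unneth formula, $\bH^2(\bT_A(-\widehat X))=0$. So the last term is a quotient of the invariant part of
\[
\bH^1(\bT_A)=\bigoplus_j\bH^1(\bT_{E_j})\oplus\bigoplus_{j\ne k}H^0(T_{E_j})\otimes H^1(\cO_{E_k}).
\]
The second sum has no invariants. Each $\bH^1(\bT_{E_j})^N$ has dimension at most $1$, since $n_{j-2}$ exchanges the two nodes when $E_j$ is singular. Thus $\dim T^1(X)\le4$, and equality holds because $\dim\cB=4$.
\end{proof}

\subsection{Deformations leaving the Burniat component}

For types $\ty C,\ty D,\ty E$, the next lemma and the idea of using tangent curves are due to Alexeev and Pardini \cite[\S4.9]{AP26}. We give a proof that also covers $\ty F$.

\begin{lemma}\label{lem:CDEF}
A general surface $X$ in $\ty C$, $\ty D$, $\ty E$ or $\ty F$ deforms to stable surfaces outside $\Mbur$.
\end{lemma}

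\begin{proof}
We choose a component $V$ of $Y$, with double locus $\Delta$, and a color $c_i$, with two properties: $D_i|_V$ consists of two curves crossing at a point $p\in\Delta$, and $D_i|_V-\Delta$ is base point free. For $\ty C$ and $\ty D$, take the component with first side $e_i$ and $p=p_{i-1}$; then $D_i|_V-\Delta\sim e_i$. For $\ty E$ and $\ty F$, take $P$ with two lines of the same color. Let $h$ be a general section of $\cO_V(D_i)$ vanishing on $\Delta$.

Let $\cA$ be the $\cO_V$-algebra of the normalization of $\pi^{-1}(V)$. Its multiplication is given by $d_1,d_2,d_3$ and the equations of the ramified components of $\Delta$. Replacing $d_i$ by $d_i+\lambda h$ changes products by elements of $\cA(-\Delta)$. This sheaf, extended by zero, lies in $\pi_*\cO_X$, because it does so in codimension $1$ and $X$ is $S_2$. Hence $\pi_*\cO_X$ is still closed under multiplication. We get a flat family of covers $\pi_\lambda\colon X_\lambda\to Y$.

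The equation of $D$ has changed by a section on $V$ vanishing on $\Delta$, so the total branch divisor of the family is Cartier. By the Hurwitz formula this is a family of stable surfaces for small $\lambda$. For small $\lambda\ne0$ the new branch curve is smooth at $p$ and tangent to $\Delta$. If $X_\lambda$ were in $\Mbur$, then $h^0(2K)=7$ and $\pi_\lambda$ would be its bicanonical map. But on every $Y_m$ the branch curves are transversal to the double locus.
\end{proof}

\begin{lemma}\label{lem:BB}
A general surface $X$ in $\ty{BB}$ deforms to stable surfaces outside $\Mbur$.
\end{lemma}

\begin{proof}
We may assume that $D_1=2e_1+e_2+2e_4+e_5$ and that $D_2+D_3$ is nodal. The surface $X/\langle c_1\rangle$ is the double cover of $\Sigma$ branched in $D_2+D_3$. Let $\psi\colon\fW\to\Sigma$ be the associated smooth orbifold, locally $[\{u_2^2=d_2,\,u_3^2=d_3\}/\pm1]$. As in Lemma~\ref{lem:T1Sigma},
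\[
\psi_*T_\fW\simeq\big[T_\Sigma\to\cO_{D_2}(D_2)\oplus\cO_{D_3}(D_3)\big]\oplus T_\Sigma\otimes L_1^{-1}.
\]
So $h^0(T_\fW)=h^2(T_\fW)=0$, and $\Def(\fW)$ is smooth of dimension $2+6=8$.

We have $\psi^*D_1=2\Theta$, where $\Theta$ is the disjoint union of $\psi^*e_1+\frac12\psi^*e_2$ and $\psi^*e_4+\frac12\psi^*e_5$. The curve $\psi^*e_1$ is elliptic, and $\Theta$ has degree $-1$ on it. The curve $\frac12\psi^*e_2$ is rational with three orbifold points. Its normal bundle has degree $-\frac12$ and nontrivial character at these points, so it pushes forward to $\cO_{\bP^1}(-2)$. These two sheaves filter the normal sheaf of the first half of $\Theta$, and the second half is the same. Thus
\[
h^0(\cO_\Theta(\Theta))=0,\qquad h^1(\cO_\Theta(\Theta))=4 .
\]
It follows that $\Theta$ deforms over a closed germ $T\subset\Def(\fW)$ of dimension at least $8-4=4$.

Let $\theta$ be the equation of $\Theta$. Then $\fX\to\fW$ is the double cover $u_1^2=\theta^2$ in a line bundle $\cO(\Theta)\otimes\eta$ with $\eta^2\simeq\cO$. The torsion bundle $\eta$ extends over $T$. So we get a deformation of $\fX$, hence of $X$, all of whose fibers are non-normal. The map $T\to\Def(X)$ is finite: along an arc on which $X$ is constant, its involution is constant, and so is $\fW$. The non-normal surfaces in $\Mbur$ form a subset of dimension at most $3$, and the lemma follows.
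\end{proof}

\begin{lemma}\label{lem:AB}
A general surface $X$ in $\ty{AB}$ deforms to stable surfaces outside $\Mbur$.
\end{lemma}

\begin{proof}
Use \eqref{eq:inoue} with $s=a_1=0$. Then $E_1$ has one node and $E_3,E_5$ are smooth. Only $n_1$ and $n_1n_3$ have fixed points on $\widehat X$. Along its fixed curves $\{\text{node}\}\times\{\xi_3=0\}\times E_5$, the element $n_1$ preserves a local generator of the dualizing sheaf. The other fixed points are isolated. They give three points of $X$, and $X$ is Gorenstein elsewhere.

Let $E=E_3/\langle n_3\rangle$, with origin $o$ the image of $\xi_3=0$. The normalization of the component $\xi_5=0$ of $X$ is
\[
V=(\bP^1\times E)\big/\big((\nu,e)\sim(-\nu,-e)\big),
\]
where $\nu=0,\infty$ are the branches of the node. It has eight nodes and a ruling $V\to E/\pm1$. The conductor $\Delta_V$ is a nodal curve with four components: the sections $A_0,A_\infty$ given by $\nu=0,\infty$, the elliptic bisection $B\simeq E$ given by $\xi_1=0$, and the reduced fiber $\Phi$ over $o$, which meets each of the other three once. In $X$, the two sections are glued to each other by the ruling. The six nodes off $\Phi$ lie over the three non-Gorenstein points.

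We deform $V$, keeping the abstract curve $\Delta_V$ fixed. Resolve the two nodes on $\Phi$ and contract the strict transform of $\Phi$. In the resulting surface $\overline V$, the fiber over $o$ consists of two $(-1)$-curves meeting at $o\in B$. For $p$ in a small neighborhood $T\subset B$ of $o$, blow up $p$. Let $\Phi_p$ be the total transform of the fiber through $p$ minus the exceptional curve. For $p\ne o$ it is a smooth rational curve. For $p=o$ it is the reduced chain formed by $\Phi$ and the two $(-2)$-curves.

Contracting these two $(-2)$-curves in the total space \cite[\S1]{Wah76} gives a flat deformation $\cV\to T$ of $V$. The family $\Phi_p$ becomes a $\bP^1$-bundle with three disjoint sections, along which it meets the families of curves $A_0,A_\infty,B$. Trivialize this bundle with its sections. Make the point of attachment constant on $B$ by translations, and on $A_0$ and $A_\infty$ by one and the same family of automorphisms of $E/\pm1$. We obtain a map $\Delta_V\times T\to\cV$. It is a closed embedding, since it is one on the central fiber.

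The surface $X$ is the pushout of its conductor diagram $X^\nu\supset\overline\Delta\to\Delta$. Replace $V$ by $\cV$, multiply everything else by $T$, and form the pushout $\cX'$. The cokernel of $\cO_{\Delta\times T}\to\cO_{\overline\Delta\times T}$ is flat over $T$, so $\cX'$ is a flat deformation of $X$. The sections are still glued by the ruling, so the deformation is trivial near the three non-Gorenstein points. Hence it is $\bQ$-Gorenstein, and the nearby fibers are stable.

For $p\ne o$ the fiber has three components, and the normalization of one of them has exactly six nodes. Now consider the surfaces of $\Mbur$ near $X$. Those off $\ty A$ are irreducible, since $C_3$ and $C_5$ are simple branch curves of different colors on $\Sigma$. For those in $\ty A$, each normalized component has no nodes or eight nodes. So the new surfaces are not in $\Mbur$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:components}}

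Outside $\ty C\cup\ty D\cup\ty E\cup\ty F$, either $Y=\Sigma$ or $X\in\ty A$. So (1)$\Rightarrow$(2) follows from Lemmas~\ref{lem:T1Sigma} and \ref{lem:T1A}. We have (2)$\Rightarrow$(3) because $\dim\cB=4$, and (3)$\Rightarrow$(4) is clear. The points of $\Mbur$ that lie on other components form a closed set. By Lemmas~\ref{lem:CDEF}--\ref{lem:AB} this set contains all six loci in (1), which gives (4)$\Rightarrow$(1).\qed

\section{A second smoothing along the divisor $\ty E$}

\subsection{Two families of smooth surfaces}

Consider the curve
\[
E(k)=\{w^2=x^2y^2-k(x^4+y^4)\}\subset\bP(1,1,2)
\]
with the commuting involutions
\[
\iota=(x,y,-w),\qquad\alpha=(x,-y,-w),\qquad\beta=(y,x,-w).
\]
For small $k\ne0$ it is an elliptic curve on which $\iota=-1$, and $\alpha,\beta$ are translations by distinct points of order $2$. The curve $E(0)$ has two components $w=\pm xy$ and two nodes. The involution $\alpha$ preserves each component and each node, $\beta$ exchanges both the components and the nodes, and $\iota$ exchanges only the components.

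Put $U=x_1y_2+y_1x_2$ and $U'=x_1x_2+y_1y_2$. For $\zeta\in\{1,\sqrt{-1}\}$, define $\widehat X\subset E(k_1)\times E(k_2)\times E(k_3)$ by
\begin{equation}\label{eq:twist}
Ux_3+\zeta U'y_3=t\,(U'x_3+\zeta^{-1}Uy_3).
\end{equation}
Let $N_\zeta\simeq\bZ_2^3$ be generated by
\[
n_0=(\iota,\iota,\iota),\qquad n_1=(\beta,\iota\beta,1),\qquad
n_2=\begin{cases}(1,\beta,\iota\beta)&\text{if }\zeta=1,\\
(\alpha,\alpha\beta,\iota\beta)&\text{if }\zeta=\sqrt{-1}.\end{cases}
\]
The element $n_1$ fixes $U$ and $U'$. The element $n_2$ exchanges $x_3$ and $y_3$, and it sends $(U,U')$ to $(U',U)$, respectively $(-U',U)$. So $N_\zeta$ preserves \eqref{eq:twist}. Every element other than $1$ and $n_0$ acts on some factor as $\beta$ or $\alpha\beta$, so it has no fixed points, even when the $k_j$ vanish.

Set $k_j=\mu_jt^2$ with general constants $\mu_j$. For small $t$, equation \eqref{eq:twist} defines a smooth sextic del Pezzo surface $\widehat Y_t\subset(\bP^1)^3$. For $t\ne0$, the cover $\widehat X\to\widehat Y_t$ is branched in twelve smooth conics with no triple points. Hence $\widehat X$ is smooth and $n_0$ also acts freely. As $\widehat X$ has type $(2,2,2)$ in an abelian threefold, the quotient $X_{\zeta,t}=\widehat X/N_\zeta$ has ample canonical class, $K^2=6$ and $\chi(\cO)=1$.

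For $\zeta=1$, put $\xi_j=(x_j-y_j)/(x_j+y_j)$. Then \eqref{eq:twist} becomes
\[
\xi_1\xi_2\xi_3=(1-t)/(1+t),
\]
and $N_1$ is the group in \eqref{eq:inoue}. So $X_{1,t}$ is a Burniat surface, with interior curves $\xi_j^2=1\pm4\sqrt{\mu_j}\,t+O(t^2)$. This is an arc through the origin of $\oM^{\rm tor}$ with general tangent direction. Its limit is therefore a general point of $\ty E$.

\begin{lemma}\label{lem:H1}
The group $H_1(X_{\zeta,t},\bZ)$ is $\bZ_2^6$ for $\zeta=1$ and $\bZ_2^2\times\bZ_4^2$ for $\zeta=\sqrt{-1}$.
\end{lemma}

\begin{proof}
Write the abelian threefold as $\bC^3/\Pi$. By the Lefschetz theorem, $\pi_1(X_{\zeta,t})$ is the group of all lifts of $N_\zeta$ to $\bC^3$. Its abelianization is an extension of $N_\zeta$ by the quotient of $\Pi/2\Pi$ by the commutators of lifts of the $n_i$. Let $\alpha_j,\beta_j$ be the basis of $\Pi/2\Pi$ obtained by doubling the translations on the three factors. The commutator of $z\mapsto\epsilon z+u$ and $z\mapsto\epsilon'z+u'$ is the translation by $(\epsilon-1)u'-(\epsilon'-1)u$. For $\zeta=\sqrt{-1}$ this gives
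\begin{gather*}
[n_0,n_1]=\beta_1+\beta_2,\quad[n_0,n_2]=\alpha_1+\alpha_2+\beta_2+\beta_3,\quad[n_1,n_2]=\alpha_2+\beta_2,\\
n_0^2=0,\qquad n_1^2=\beta_1,\qquad n_2^2=\alpha_1+\alpha_2+\beta_2 .
\end{gather*}
Modulo the commutators, $\alpha_1,\beta_1,\alpha_3$ form a basis, $n_1^2=\beta_1$ and $n_2^2=\alpha_1$. So $H_1=\bZ_2^2\times\bZ_4^2$. For $\zeta=1$ the same formulas hold with the $\alpha_j$ omitted. Then the commutators span the $\beta_j$, all three squares become trivial, and $H_1=\bZ_2^6$.
\end{proof}

In particular $p_g=q=0$ in both cases. The surfaces with $\zeta=\sqrt{-1}$ are generalized Burniat type surfaces in the sense of \cite{BCF15}. That paper finds exactly two $4$-dimensional families of such surfaces, the Burniat family $\mathcal S_2$ and a family $\mathcal S_1$. Ours belong to $\mathcal S_1$, but we will not need this.

\subsection{Proof of Theorem~\ref{thm:smoothing}}

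We compute the stable limit of $X_{\zeta,t}$ for both values of $\zeta$ at once. The surface $\widehat Y_0$ contains four of the eight points $x_1y_1=x_2y_2=x_3y_3=0$. One of them is $o=\{y_1=y_2=y_3=0\}$. Each of the six conics $x_j=0$, $y_j=0$ passes through two of the four points.

Blow up the four points in the total space of the family $\widehat Y_t$, and normalize the result in the total space of the family $\widehat X$. The central fiber has components of two kinds.
\begin{enumerate}
\item There are eight copies of $V=\Bl_4\widehat Y_0$, one for each component of $E(0)^3$. They are glued along the strict transforms of the six conics, which are disjoint $(-2)$-curves.
\item There are four surfaces over the exceptional planes. The one over $o$ is the nodal K3 surface
\[
V'=\{w_j^2=y_j^2-\mu_jt^2\ (j=1,2,3),\quad y_1+y_2+\zeta y_3=t\}\subset\bP^6 .
\]
Its section $t=0$ consists of eight lines, one on each copy of $V$.
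\end{enumerate}
The base of this cover, with half of the branch divisor, is slc. So the central fiber is slc. Its canonical class restricts to $\cO(1)$ on $V'$ and to $-K_V$ on $V$. The latter has square $2$ and is generated by the four monomials of $Ux_3+\zeta U'y_3$, so it is nef and big.

The group $N_\zeta$ acts freely, because for general $\mu_j$ the three branch divisors have no common point. It permutes the copies of $V$ simply transitively, and it permutes the four K3 surfaces transitively with stabilizer $\langle n_0\rangle$.

Take the quotient and pass to the relative canonical model, which contracts only curves. The normalization of the stable limit is the disjoint union of the anticanonical model of $V$ and of $V'/\langle n_0\rangle$. The four exceptional lines of $V$ are glued to the four lines $t=0$ of $V'/\langle n_0\rangle$. These data determine the limit \cite[Prop.~5.3]{Kol13}.

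The gluing is as follows. Fix the copy of $V$ on which $w_j=x_jy_j$. Its exceptional line over a point $p$ is glued to the image of the line $V'\cap nV$, where $n\in N_\zeta$ satisfies $np=o$. This matching depends only on the action of $N_\zeta$ on the components and nodes of the three curves $E(0)$. Since $\alpha$ preserves all of these, the matching is the same for both values of $\zeta$. Each line has three marked points, where it meets the conics $x_jy_j=0$ for $j=1,2,3$. The gluing isomorphisms preserve the index $j$, and this determines them.

Finally, multiply $(y_3,w_3)$ by $\zeta$. This preserves the components, the nodes and the indices of the marked points. It identifies the surfaces $V,V'$ for the data $(\zeta;\mu_1,\mu_2,\mu_3)$ with those for $(1;\mu_1,\mu_2,\zeta^2\mu_3)$. So the two stable limits are isomorphic.

Thus a general point of $\ty E$ is a limit of surfaces $X_{\sqrt{-1},t}$. By Lemma~\ref{lem:H1}, the closure of the locus of smooth surfaces with $p_g=0$, $K^2=6$ and $H_1=\bZ_2^2\times\bZ_4^2$ contains a dense subset of $\ty E$, and hence all of $\ty E$.\qed

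\end{document}
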